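# A short proof of Borel summability for the $T^4_4$ tensor field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivasseau and Vignes-Tourneret proved that the free energy of the $T^4_4$ model has an ultraviolet limit, analytic in a cardioid and equal to the Borel sum of its perturbation series. We give a short proof with no power counting of Feynman graphs. The limit follows from Gaussian concentration and one integration by parts. Borel summability follows by discarding an event of exponentially small probability. Neither step uses a tree expansion. The same estimates then give the remaining assertion of their theorem, the absolute convergence of the multiscale loop vertex expansion.

## 1. The theorem

### 1.1 The model

The $T^4_4$ model is the complex tensor field on $\mathbb Z^4$ with the four quartic melonic interactions and covariance $\langle x\rangle^{-2}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. The main theorem of [RV] concerns its renormalized partition function, defined in intermediate field form in [RV, §1.4]. We recall that definition.

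Fix an integer $M\ge2$. Let $\Lambda_0=\emptyset$ and $\Lambda_j=\{x\in\mathbb Z^4:\langle x\rangle\le M^j\}$ for $j\ge1$. We work at a finite cutoff $J$, with $j\le J$.

Let $\mathcal E$ be the Euclidean space of quadruples $\xi=(\xi^1,\dots,\xi^4)$ of Hermitian matrices indexed by the integers $|m|\le M^J$, with $\xi\cdot\eta=\sum_c\operatorname{Tr}\xi^c\eta^c$. We extend this product bilinearly to the complexification and write $|\xi|$ for the Hermitian norm. Let $\sigma,\tau$ be independent standard Gaussian vectors in $\mathcal E$. Define

$$H_j(\xi)_{xy}=\frac{1_{\Lambda_j}(x)1_{\Lambda_j}(y)}{\langle x\rangle\langle y\rangle}\sum_{c=1}^4\xi^c_{x_cy_c}\prod_{c'\ne c}\delta_{x_{c'}y_{c'}},\qquad 
q_{\le j}(m,m')=\sum_{k\in\mathbb Z^3}\frac{1_{\Lambda_j}(m,k)1_{\Lambda_j}(m',k)}{\langle m,k\rangle^2\langle m',k\rangle^2}.$$

We regard $q_{\le j}$ as an element of $\mathcal E$ with four equal components.

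The two renormalized mass insertions are multiplication operators $D_1=g\,d_1(x)$ and $D_2=g^2d_2(x)$. We use only the bounds

$$|d_1(x)|\lesssim\langle x\rangle^{-1},\qquad |d_2(x)|\lesssim\langle x\rangle^{-7/4}.\tag{1}$$

Up to signs, the model has $d_1=\langle x\rangle^{-2}\mathsf A(x)$ and $d_2=\langle x\rangle^{-2}\sum_c\mathsf b(x_c)$ [RV, App. A.1], where $\mathsf A(x)=\sum_c\mathsf a(x_c)$ and

$$\mathsf a(m)=\sum_{k\in\mathbb Z^3}\Big(\frac1{\langle k\rangle^2}-\frac1{\langle m,k\rangle^2}\Big),\qquad 
\mathsf b(m)=\sum_{k\in\mathbb Z^3}\Big(\frac{\mathsf A(0,k)}{\langle k\rangle^4}-\frac{\mathsf A(m,k)}{\langle m,k\rangle^4}\Big).$$

These satisfy (1), since $0\le\mathsf a(m)\le\sum_k\min(\langle k\rangle^{-2},m^2\langle k\rangle^{-4})\lesssim|m|$ and

$$|\mathsf b(m)|\lesssim \mathsf a(m)\sum_k\langle m,k\rangle^{-4}+\sum_k\min(\langle k\rangle^{-3},m^2\langle k\rangle^{-5})\lesssim\log(2+|m|).$$

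Put $D=D_1+D_2$, $\lambda=\sqrt g$ and $\log_r(1-z)=\log(1-z)+\sum_{k=1}^{r-1}z^k/k$. For a quadratic form $F$ write ${:}F{:}=F-\mathbb EF$. With $\Sigma=i\lambda H_j(\sigma)$ and traces over $\ell^2(\Lambda_j)$, the renormalized action is

$$\begin{aligned}V_{\le j}={}&\operatorname{Tr}\log_3(1-D-\Sigma)+\operatorname{Tr}D_1\Sigma^2+\operatorname{Tr}\big(\tfrac13D_1^3+D_1^2D_2+\tfrac14D_1^4\big)\\&-\tfrac12{:}\operatorname{Tr}(1+2D_1)\Sigma^2{:}-\operatorname{Tr}D_2\Sigma-\tfrac{ig}{\sqrt2}\,q_{\le j}\cdot\tau .\end{aligned}\tag{2}$$

Finally, set

$$V_j=V_{\le j}-V_{\le j-1},\qquad Z_J(g)=\mathbb E\,e^{-V_{\le J}},\qquad 
\mathrm{Card}_\rho=\{g\neq0:\ |\arg g|<\pi,\ |g|<\rho\cos^2(\tfrac12\arg g)\}.$$

The *perturbation series* $\sum_ka_{J,k}g^k$ is obtained by expanding $e^{-V_{\le J}}$ in $\lambda$, taking expectations termwise, and taking the formal logarithm.

**Theorem.** *There are $\rho,C>0$ such that the following hold on $\mathrm{Card}_\rho$.*

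**(a)** *We have $|Z_J-1|\le\frac12$. The functions $W_J=\log Z_J$ are holomorphic and converge to a holomorphic function $W_\infty$, with $|W_J-W_\infty|\le CM^{-J/16}$.*

**(b)** *The limits $a_{\infty,k}=\lim_Ja_{J,k}$ exist. For all $1\le J\le\infty$ and $N\ge0$,*

$$\Big|W_J(g)-\sum_{k<N}a_{J,k}g^k\Big|\le C^{N+1}N!\,|g|^N.\tag{3}$$

*In particular, $W_\infty$ is the Borel sum of its perturbation series.*

**(c)** *The multiscale loop vertex expansion, recalled in (15), converges absolutely to $W_J$, uniformly in $J$ and $g$.*

### 1.2 Previous work and what is new

The theorem is due to Rivasseau and Vignes-Tourneret [RV], who built on [GR] and on the rank three case [DR]. Theirs is the only proof I know of. It bounds the tree expansion using Taylor expansions to order $M^j$ in slice $j$, a case analysis of faces of graphs, and an algorithm of iterated Cauchy–Schwarz inequalities on chord diagrams. The remainder estimates needed for Borel summability are only outlined there.

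Chandra and Ferdinand [CF] constructed the real $T^4_4$ measure at positive coupling by stochastic analysis, which does not give analyticity or Borel summability. The later papers [R2, R3] apply the multiscale expansion to the less singular models $T^4_3$ and $\phi^4_2$.

The contribution here is the proof, which includes a complete derivation of (3) on the whole cardioid. It has three ingredients.

1. Apart from an explicit quadratic polynomial, $V_j$ has a sub-Gaussian gradient of size $M^{-j/8}$ (Proposition 3). This replaces the high-order Taylor expansions and all graph estimates.
2. Up to an error $e^{-\varepsilon n}$, the free energy agrees with a bounded holomorphic function on a full disc of radius $\delta/n$. This gives (3) without differentiating in $g$.
3. A tree of multilinear forms is bounded by the product of their norms. This replaces the iterated Cauchy–Schwarz algorithm.

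No estimate from [RV] is assumed. Beyond textbook facts we use the Nevanlinna–Sokal theorem and, for (c) only, the algebraic identity that generates the expansion.

Several ideas are borrowed. The resolvent bound comes from [R1, RV], and the cancellation by $\tau$ from [RV]. The final summation over trees follows [GR]. Paying for a divergent stability bound with decay in the scale goes back to Nelson [N]. Writing a Gaussian vector as a typical vector plus a shift is the viewpoint of Gaussian isoperimetry [B]. The effect of a large-field cutoff on analyticity is well known; see for example [Me].

**Conventions.** Constants $C$ and those implicit in $\lesssim$ depend only on $M$ and the constants in (1). We decrease $\rho\le1$ finitely many times. For operators, $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{(4)}$ are the operator, Hilbert–Schmidt and Schatten 4-norms. For random scalars or vectors, $\|\cdot\|_p$ is the $L^p$ norm, with $p\ge2$. From Section 3 on, $\nabla$ means $\nabla_\sigma$.

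## 2. Three Gaussian inequalities

Let $\gamma$ be a finite-dimensional standard Gaussian vector. For integrable, locally Lipschitz $F$, the Maurey–Pisier inequality [P] states that

$$\|F-\mathbb EF\|_p\lesssim\sqrt p\,\|\nabla F\|_p.\tag{G1}$$

To see this, take an independent copy $\gamma'$ and put $\gamma_\theta=\gamma\sin\theta+\gamma'\cos\theta$. Then $F(\gamma)-F(\gamma')=\int_0^{\pi/2}\nabla F(\gamma_\theta)\cdot\dot\gamma_\theta\,d\theta$, and $\gamma_\theta,\dot\gamma_\theta$ are independent standard Gaussians. Now apply Jensen's and Minkowski's inequalities.

For a complex matrix $B$, applying (G1) first to $|B\gamma|$ and then to $\gamma\cdot B\gamma$ gives

$$\|B\gamma\|_p\lesssim\|B\|_{\rm HS}+\sqrt p\,\|B\|,\qquad\|{:}\gamma\cdot B\gamma{:}\|_p\lesssim\sqrt p\,\|B\|_{\rm HS}+p\|B\|.\tag{G2}$$

If $F$ is a centred real polynomial of degree at most two whose Hessian has norm at most $\frac12$, then

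$$\mathbb Ee^F\le e^{\operatorname{Var}F}.\tag{G3}$$

Indeed, diagonalization reduces this to $F=\frac\alpha2(\gamma^2-1)+\beta\gamma$ in one dimension. There $\log\mathbb Ee^F=-\frac\alpha2-\frac12\log(1-\alpha)+\frac{\beta^2}{2(1-\alpha)}\le\frac{\alpha^2}2+\beta^2$.

## 3. One slice

In this section $L=M^j$, $\Delta_j=H_j-H_{j-1}$ and $q_j=q_{\le j}-q_{\le j-1}$.

### 3.1 Size of the field

For $x=(m,k)$ and $y=(m',k)$, let $v(m,m',k)=\langle x\rangle^{-2}\langle y\rangle^{-2}$ if $x,y$ both lie in $\Lambda_j$ but not both in $\Lambda_{j-1}$. Otherwise let $v=0$. Put $\mu=\min(\langle x\rangle,\langle y\rangle)\ge\langle k\rangle$. Then

$$0\le v\lesssim L^{-2}\mu^{-2},\qquad v=0\ \text{ unless }|m|,|m'|,|k|\le L.\tag{4}$$

Thus $0\le q_j=\sum_kv\lesssim L^{-1}$.

Let $Q_j$ be entrywise multiplication by $q_j$ on $\mathcal E$. Let $\Pi_j$ be the projection onto the $O(L^2)$ entries with $|m|,|m'|\le L$. Counting entries gives

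$$\begin{gathered}\|Q_j\|\lesssim M^{-j},\qquad\|\Pi_iQ_j\|_{\rm HS}\lesssim M^{\min(i,j)-j},\qquad\|Q_iQ_j\|_{\rm HS}\lesssim M^{-\max(i,j)},\\ 0\le q_i\cdot q_j=\operatorname{Tr}Q_iQ_j\lesssim M^{-|i-j|}.\end{gathered}\tag{5}$$

If $\xi$ has only one nonzero component $\xi^c$, then $\|\Delta_j(\xi)\|_{\rm HS}^2=\sum q_j(m,m')|\xi^c_{mm'}|^2$. Hence, for all complex $\xi$,

$$\|\Delta_j(\xi)\|_{\rm HS}\lesssim L^{-1/2}|\Pi_j\xi|,\qquad\|H_j(\xi)\|_{\rm HS}\lesssim|\xi|.\tag{6}$$

**Lemma 1.** *There is a function $X(\sigma)\ge1$ with $\|X\|_p\lesssim\sqrt p$ such that every $\sigma$ can be written as $\sigma_0+h$, with $|h|\le X$ and $\|\Delta_j(\sigma_0)\|_{(4)}\lesssim M^{-j/8}$ for all $j$. In particular,*

$$\|\Delta_j(\sigma)\|_{(4)}\lesssim XM^{-j/8},\qquad\|H_j(\sigma)\|_{(4)}\lesssim X.\tag{7}$$

*Proof.* The contribution of one component $\sigma^c$ to $\Delta_j(\sigma)$ is block diagonal in $k$. Each block is a Hermitian Gaussian matrix with entry variances $v$. The three Wick pairings and (4) give

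$$\mathbb E\|\Delta_j(\sigma)\|_{(4)}^4\lesssim\sum_{k,m}\Big(\sum_{m'}v\Big)^2\lesssim L^{-1}\sum_{k\in\mathbb Z^3}\langle k\rangle^{-4}\lesssim L^{-1}.$$

By Markov's inequality, the closed set $\mathcal G=\{\sigma:\|\Delta_j(\sigma)\|_{(4)}\le C_0M^{-j/8}\text{ for all }j\}$ has probability at least $\frac12$ for a large constant $C_0$.

Let $X=1+\operatorname{dist}(\sigma,\mathcal G)$. This is 1-Lipschitz, so $\|X-\mathbb EX\|_p\lesssim\sqrt p$ by (G1). Since $X=1$ with probability at least $\frac12$, the case $p=2$ gives $\mathbb EX\lesssim1$. Take for $\sigma_0$ a nearest point of $\mathcal G$. Then (7) follows from (6). ∎

### 3.2 The counterterms

In this subsection $g$ is any complex number with $|g|\le\rho$. For small $\rho$ we have $\|D\|\le\frac12$. Put

$$G=(1-D)^{-1},\qquad K_j(\xi)=i\lambda GH_j(\xi),\qquad K_j=K_j(\sigma).$$

Insert $1-D-\Sigma=(1-D)(1-K_j)$ and $G-1-D=D^2G$ into (2). This gives

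$$V_{\le j}=\alpha_{\le j}-\operatorname{Tr}(D_2+D^2G)\Sigma-\tfrac12{:}\operatorname{Tr}K_j^2{:}+\operatorname{Tr}\log_3(1-K_j)-\tfrac{ig}{\sqrt2}q_{\le j}\cdot\tau,\tag{8}$$

where

$$\alpha_{\le j}=\operatorname{Tr}\big[\log_3(1-D)+\tfrac13D_1^3+D_1^2D_2+\tfrac14D_1^4\big]-\tfrac12\mathbb E\operatorname{Tr}\big[K_j^2-(1+2D_1)\Sigma^2\big].$$

We can therefore write $V_j=U_j+R_j$, with

$$\begin{gathered}U_j=\tfrac g2{:}\sigma\cdot Q_j\sigma{:}-\tfrac{ig}{\sqrt2}q_j\cdot\tau,\qquad R_j=P_j+\Phi_j,\\ \Phi_j=\operatorname{Tr}\log_3(1-K_j)-\operatorname{Tr}\log_3(1-K_{j-1}),\qquad P_j=\alpha+\beta\cdot\sigma+\tfrac g2{:}\sigma\cdot B\sigma{:}.\end{gathered}\tag{9}$$

**Lemma 2.** $|\alpha|+|\beta|+|g|\,\|B\|_{\rm HS}\lesssim|g|L^{-1/4}$.

*Proof.* On the shell $\Lambda_j\setminus\Lambda_{j-1}$ we have $L/M\le\langle x\rangle\le L$.

*Linear term.* By (1), $|D_2+D^2G|\lesssim|g|^2\langle x\rangle^{-7/4}$. So $\beta$ has $O(L)$ nonzero entries, all diagonal, each $O(|g|L^3L^{-2-7/4})$. Thus $|\beta|\lesssim|g|L^{-1/4}$.

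*Quadratic term.* Expanding the trace,

$$\sigma\cdot(Q_j+B)\sigma=\sum_c\sum_{m,m',k}v\,G(x)G(y)|\sigma^c_{mm'}|^2+\sum_{c\ne c'}\ \sum_{x\in\Lambda_j\setminus\Lambda_{j-1}}\frac{G(x)^2}{\langle x\rangle^4}\sigma^c_{x_cx_c}\sigma^{c'}_{x_{c'}x_{c'}}.$$

In the first sum, $m$ and $m'$ occupy position $c$ in $x$ and $y$. Since $|G(x)G(y)-1|\lesssim\langle k\rangle^{-1}$, this sum contributes to $B$ at most $O(L^2)$ entries of size $O(L^{-2}\log L)$. The second sum contributes $O(L^2)$ entries of size $O(L^{-2})$. So $\|B\|_{\rm HS}\lesssim L^{-1}\log L$.

*Constant term.* The first bracket in $\alpha_{\le j}$ equals

$$-D_1D_2^2-\tfrac13D_2^3-\tfrac14(D^4-D_1^4)+O(|D|^5)=O(|g|\langle x\rangle^{-9/2}).$$

Its sum over the shell is $O(|g|L^{-1/2})$. The second bracket contributes to $\alpha$ the quantity

$$\tfrac g2\sum_c\sum_{m,m',k}v\,\big[G(x)G(y)-1-D_1(x)-D_1(y)\big].$$

The factor in square brackets is $O(\mu^{-7/4})$ by (1). By (4), the total is $\lesssim|g|L^{-2}\cdot L\sum_{x\in\Lambda_j}\langle x\rangle^{-15/4}\lesssim|g|L^{-3/4}$. ∎

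### 3.3 The main estimate

Now let $g\in\mathrm{Card}_\rho$ and put $\kappa=1/\cos(\frac12\arg g)$, so that $\kappa^2|g|<\rho$. For Hermitian $H$, the spectral theorem gives $\|(1-i\lambda H)^{-1}\|\le\kappa$. Also $\kappa\|D\|\lesssim\rho$. A Neumann series therefore gives, for small $\rho$,

$$\|(1-i\lambda GH)^{-1}\|=\|(1-D-i\lambda H)^{-1}(1-D)\|\le3\kappa.\tag{10}$$

In particular, the traces of logarithms above are well defined by continuation from $H=0$. They are holomorphic in $g$ and smooth in $\sigma$, with polynomially bounded derivatives.

**Proposition 3.** *For $g\in\mathrm{Card}_\rho$,*

$$\|\nabla R_j\|_p\lesssim\rho\sqrt p\,M^{-j/8},\qquad\|R_j\|_p\lesssim\rho\,p\,M^{-j/8}.\tag{11}$$

*Proof.* Lemma 2 and (G2) give these bounds for $P_j$. For $\Phi_j$, by (G1) it suffices to show that

$$|\nabla\Phi_j|\lesssim\rho XL^{-1/8}\qquad\text{and}\qquad|\mathbb E\Phi_j|\lesssim\rho L^{-1/8}.$$

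Put $S_j=(1-K_j)^{-1}$ and $N_j=S_j-1-K_j$. Then

$$\xi\cdot\nabla\Phi_j=-\operatorname{Tr}\big[(N_j-N_{j-1})K_j(\xi)\big]-i\lambda\operatorname{Tr}\big[N_{j-1}G\Delta_j(\xi)\big].$$

The resolvent identity gives $N_j-N_{j-1}=i\lambda\,T(G\Delta_j(\sigma))$, where $T$ is the linear map

$$T(A)=S_jAS_{j-1}-A=K_jS_jAS_{j-1}+AK_{j-1}S_{j-1}.$$

The first expression and (10) give $\|T(A)\|_{\rm HS}\lesssim\kappa^2\|A\|_{\rm HS}$. The second, with (7) and Hölder's inequality, gives $\|T(A)\|_{\rm HS}\lesssim\kappa^2X\|A\|_{(4)}$.

Split $\Delta_j(\sigma)=\Delta_j(h)+\Delta_j(\sigma_0)$ as in Lemma 1. Use the first bound for the first part and the second bound for the second part. Each produces only one power of $X$, so

$$\|N_j-N_{j-1}\|_{\rm HS}\lesssim\kappa^2|\lambda|XL^{-1/8}.$$

Summing over slices gives $\|N_{j-1}\|_{\rm HS}\lesssim\kappa^2|\lambda|X$. With (6) we obtain $|\nabla\Phi_j|\lesssim\kappa^2|g|XL^{-1/8}$, as required.

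For the mean, $\operatorname{Tr}K_j^3$ is odd in $\sigma$, so we may replace $\log_3$ by $\log_4$. With $K^s=K_{j-1}+s(K_j-K_{j-1})$, (7) and (10) give

$$|\mathbb E\Phi_j|\le\int_0^1\mathbb E\big|\operatorname{Tr}\big[(K^s)^3(1-K^s)^{-1}(K_j-K_{j-1})\big]\big|\,ds\lesssim\kappa|g|^2L^{-1/8}\,\mathbb EX^4\lesssim\rho L^{-1/8}.\qquad∎$$

## 4. The ultraviolet limit

Let $\omega$ be a positive semidefinite matrix with unit diagonal. By *replicas with correlation $\omega$* we mean jointly Gaussian copies $(\sigma^a,\tau^a)$ of $(\sigma,\tau)$ with $\operatorname{Cov}(\sigma^a,\sigma^b)=\omega_{ab}\,\mathrm{Id}$ and $\operatorname{Cov}(\tau^a,\tau^b)=\omega_{ab}^2\,\mathrm{Id}$, the $\sigma$'s being independent of the $\tau$'s. Superscripts $a,b$ will always label replicas. Parts (a) and (b) need only the case where all replicas coincide.

**Lemma 4 (stability).** *For distinct $j_1,\dots,j_n$, any $t_a\in[0,1]$ and any replicas,*

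$$\Big\|\exp\Big(-\sum_at_aV_{j_a}(\sigma^a,\tau^a)\Big)\Big\|_2\le2e^{C\rho^2n}.$$

*Proof.* By (11), $Y=\sum_a|R_{j_a}(\sigma^a)|$ satisfies $\|Y\|_p\lesssim\rho p$. So $\mathbb Ee^{4Y}\le1+\sum_{p\ge1}(C\rho p)^p/p!\le2$ for small $\rho$.

Write the replicas as linear images, with operator norm one, of a single standard Gaussian vector. Then $F=-4\operatorname{Re}\sum_at_aU_{j_a}(\sigma^a,\tau^a)$ is a centred polynomial of degree at most two. By (5), its Hessian has norm $\lesssim\rho\sum_aM^{-j_a}\lesssim\rho$, and

$$\operatorname{Var}F\lesssim\rho^2\sum_{a,b}q_{j_a}\cdot q_{j_b}\lesssim\rho^2n.$$

By Cauchy–Schwarz, the norm in question is at most $(\mathbb Ee^F\,\mathbb Ee^{4Y})^{1/4}$. Apply (G3). ∎

We also need two bounds for replicas $\sigma,\sigma'$ with correlation $w\in[0,1]$:

$$\|Q_i\sigma\cdot Q_j\sigma'-w\,q_i\cdot q_j\|_p\lesssim pM^{-\max(i,j)},\tag{12}$$

$$\|Q_i\sigma\cdot\nabla R_j(\sigma')\|_p\lesssim\rho\,pM^{-\max(i,j)/8}.\tag{13}$$

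The variable in (12) is the centred quadratic form ${:}\sigma\cdot Q_iQ_j\sigma'{:}$, so (G2) and (5) apply. For (13), note that $R_j(\sigma')$ depends only on $\Pi_j\sigma'$. The left side is thus at most

$$\|\Pi_jQ_i\sigma\|_{2p}\|\nabla R_j\|_{2p}\lesssim\rho\,pM^{\min(i,j)-i-j/8}.$$

**Lemma 5.** *If $V=\sum_{i\le j}t_iV_i$ with $t_i\in[0,1]$, then*

$$|\mathbb E[V_je^{-V}]|\lesssim\rho M^{-j/16}.\tag{14}$$

*Proof.* Gaussian integration by parts reads

$$\mathbb E[{:}\sigma\cdot Q_j\sigma{:}\,f]=\mathbb E[Q_j\sigma\cdot\nabla f],\qquad\mathbb E[(q_j\cdot\tau)f]=\mathbb E[q_j\cdot\nabla_\tau f].$$

By Lemma 4 it applies to $f=e^{-V}$. It gives $\mathbb E[V_je^{-V}]=\mathbb E[\Theta e^{-V}]$, where

$$\Theta=R_j-\frac12\sum_{i\le j}t_i\Big(g^2\big(Q_j\sigma\cdot Q_i\sigma-q_j\cdot q_i\big)+g\,Q_j\sigma\cdot\nabla R_i\Big).$$

By (11)–(13), $\|\Theta\|_2\lesssim\rho\,jM^{-j/8}$. By Lemma 4, $\|e^{-V}\|_2\le2e^{C\rho^2j}$. For small $\rho$ the product is $\lesssim\rho M^{-j/16}$. ∎

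**Proof of (a).** We have $Z_0=1$ and, by (14),

$$|Z_j-Z_{j-1}|=\Big|\int_0^1\mathbb E\big[V_je^{-V_{\le j-1}-tV_j}\big]dt\Big|\lesssim\rho M^{-j/16}.$$

So $|Z_J-1|\le\frac12$ for small $\rho$, and $Z_J$ converges uniformly at the stated rate. The logarithm is 2-Lipschitz on $|z-1|\le\frac12$, so $W_J$ converges at the same rate.

The integrand $e^{-V_{\le J}}$ is holomorphic in $g$, and bounded in $L^2$ uniformly in $g$. Hence $Z_J$ is continuous, and it is holomorphic by the theorems of Fubini and Morera. The uniform limit $W_\infty$ is then holomorphic too. ∎

## 5. Borel summability

**Lemma 6.** *There are $\delta\in(0,\rho/4]$ and $\varepsilon>0$ with the following property. For $1\le J\le\infty$ and $n\ge1$ there is a holomorphic function $f_n$ on the disc $|g|<r_n:=\delta/n$ such that $|f_n|\le1$ and*

$$|W_J-f_n|\lesssim e^{-\varepsilon n}\quad\text{on }\mathrm{Card}_\rho\cap\{|g|<r_n\}.$$

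*The function $f_n$ is the same for all $J\ge n$. For finite $J$, its $k$-th Taylor coefficient tends to $a_{J,k}$ as $n\to\infty$.*

*Proof.* Let $j=\min(n,J)$. By (9),

$$V_{\le j}=F_\lambda+\operatorname{Tr}\log_4(1-K_j),\qquad F_\lambda=\sum_{i\le j}(U_i+P_i)-\tfrac13\operatorname{Tr}K_j^3.$$

Here $F_\lambda$ is a polynomial in $(\sigma,\tau)$, holomorphic in $\lambda$ on the full disc $|\lambda|^2\le\rho$.

By (5), $\sum_{i\le j}Q_i$ has operator norm $O(1)$ and Hilbert–Schmidt norm $|q_{\le j}|\lesssim\sqrt j$. The cubic term is centred, and its gradient is $O(|\lambda|^3X^2)$ by (6) and (7). So (G1), (G2) and Lemma 2 give

$$\|F_\lambda\|_p\lesssim|g|\big(\sqrt{pj}+p\big)+(|g|p)^{3/2}.$$

In particular, $\|F_\lambda\|_{2n}\lesssim\delta$ on the circle $|\lambda|^2=4r_n$. By Cauchy's formula, $Y=\sup_{|\lambda|^2\le r_n}|F_\lambda|$ is at most twice the average of $|F_\lambda|$ over that circle. Hence $\|Y\|_{2n}\lesssim\delta$.

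Define the event

$$\Omega_n=\Big\{Y\le\tfrac1{10},\ \ \sqrt{r_n}\,\|H_j(\sigma)\|_{(4)}\le\tfrac14\Big\}.$$

Markov's inequality with exponent $2n$, together with (7), gives $\mathbb P(\Omega_n^c)\le(C\delta)^n$. Choose $\delta$ so that this is at most $e^{-4n}$.

On $\Omega_n$, for all $|\lambda|^2<r_n$, we have $\|K_j\|_{(4)}\le\frac12$. The power series of $\operatorname{Tr}\log_4(1-K_j)$ then converges, and its sum has modulus at most $\frac1{32}$. Therefore

$$z_n(\lambda)=\mathbb E\big[1_{\Omega_n}e^{-V_{\le j}}\big]$$

is holomorphic on this full disc, and $|z_n-1|\le e^{1/10+1/32}-1+e^{-4}<\frac12$.

The action is invariant under $(\lambda,\sigma)\mapsto(-\lambda,-\sigma)$, and $\Omega_n$ is invariant under $\sigma\mapsto-\sigma$. So $z_n$ is even in $\lambda$, and hence a holomorphic function of $g$. Put $f_n=\log z_n$.

For $g\in\mathrm{Card}_\rho$ with $|g|<r_n$, part (a) and Lemma 4 give

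$$|Z_J-z_n|\le|Z_J-Z_j|+\|e^{-V_{\le j}}\|_2\,\mathbb P(\Omega_n^c)^{1/2}\lesssim M^{-n/16}+e^{-n}.$$

This proves the approximation bound.

Finally, let $J$ be finite and $n\ge J$. The Taylor coefficients of $e^{-V_{\le J}}$ are fixed polynomials in $(\sigma,\tau)$, and those of $z_n$ are their integrals over $\Omega_n$. Since $\mathbb P(\Omega_n)\to1$, these integrals tend to the full expectations. ∎

**Proof of (b).** Put $f_0=0$ and $\phi_n=f_n-f_{n-1}=\sum_k\phi_{n,k}g^k$.

We have $|\phi_n|\le2$ on $|g|<r_n$. We also have $|\phi_n|\lesssim e^{-\varepsilon n}$ on the disc $|g-r_n/8|\le r_n/16$, which lies in $\mathrm{Card}_\rho$. Apply Hadamard's three circles theorem with centre $r_n/8$ and radii $r_n/16$, $5r_n/8$ and $3r_n/4$. It gives a fixed $\eta\in(0,\varepsilon)$ such that $|\phi_n|\lesssim e^{-\eta n}$ on $|g|\le r_n/2$. By Cauchy's estimate,

$$|\phi_{n,k}|\lesssim e^{-\eta n}(2/r_n)^k.$$

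Thus $\sum_n\phi_{n,k}$ converges uniformly in $J$. For finite $J$ its sum is $a_{J,k}$, by Lemma 6. Each term is independent of $J$ once $J\ge n$. So $a_{\infty,k}=\lim_Ja_{J,k}$ exists and is the sum for $J=\infty$.

Fix $g\in\mathrm{Card}_\rho$ and put $s_n=4n|g|/\delta$. Let $n_0\ge0$ be the largest integer with $s_{n_0}\le1$. Then

$$W_J-\sum_{k<N}a_{J,k}g^k=(W_J-f_{n_0})+\sum_{n\le n_0}\sum_{k\ge N}\phi_{n,k}g^k-\sum_{n>n_0}\sum_{k<N}\phi_{n,k}g^k.$$

In both double sums $s_n^k\le s_n^N$, so $|\phi_{n,k}g^k|\lesssim e^{-\eta n}2^{-k}s_n^N$. The first term is $\lesssim e^{-\eta(n_0+1)}s_{n_0+1}^N$, because $s_{n_0+1}>1$. The total is therefore at most

$$C\Big(\frac{4|g|}\delta\Big)^N\sum_{n\ge1}e^{-\eta n}n^N\le C'\Big(\frac8{\delta\eta}\Big)^NN!\,|g|^N.$$

This is (3).

The Nevanlinna–Sokal theorem [S] states the following. Suppose that $f$ is holomorphic in the disc $\operatorname{Re}(1/g)>1/\rho$ and satisfies (3) there, with coefficients $a_k$. Then $\hat f(t)=\sum a_kt^k/k!$ converges near $0$ and continues analytically along $[0,\infty)$, and $f(g)=g^{-1}\int_0^\infty e^{-t/g}\hat f(t)\,dt$ in the disc.

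That disc lies in $\mathrm{Card}_\rho$, since $\cos\theta\le\cos^2(\theta/2)$. So $W_\infty$ is the Borel sum of its perturbation series. ∎

## 6. The tree expansion

### 6.1 The series

Let $\mathcal T$ be a tree on $\{1,\dots,n\}$ whose edges are marked *bosonic* or *fermionic*. A *block* $\mathcal B$ is a connected component of its bosonic part. Give each vertex $a$ a scale $j_a$ and each edge $\ell$ a parameter $w_\ell\in[0,1]$.

Within a block, let $\omega_{ab}$ be the minimum of $w_\ell$ along the path from $a$ to $b$, with $\min\emptyset=1$. This matrix is positive semidefinite [AR]. Using replicas with correlation $\omega$, put

$$I_{\mathcal B}=\mathbb E\Big[\prod_{\ell=ab\text{ in }\mathcal B}\big(\nabla_{\sigma^a}\!\cdot\!\nabla_{\sigma^b}+2w_\ell\nabla_{\tau^a}\!\cdot\!\nabla_{\tau^b}\big)\prod_{a\in\mathcal B}\big(e^{-V_{j_a}(\sigma^a,\tau^a)}-1\big)\Big].$$

The series in the main theorem of [RV] is

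$$\sum_{n\ge1}\frac1{n!}\sum_{\mathcal T}\ \sum_{j_1,\dots,j_n=1}^J\ \int_{[0,1]^{n-1}}\Gamma\prod_{\mathcal B}I_{\mathcal B}\,dw.\tag{15}$$

Here $\Gamma$ is the model-independent Grassmann integral of [GR, §3.2]. It vanishes unless the scales within each block are distinct. In that case

$$\Gamma=\pm\int\prod_ad\bar\chi_a\,d\chi_a\ e^{-\sum\bar\chi_a\mathbf Y_{ab}\chi_b}\prod_{ab\text{ fermionic}}\delta_{j_aj_b}(\chi_a\bar\chi_b+\chi_b\bar\chi_a),$$

where $\mathbf Y_{ab}$ is $\delta_{j_aj_b}$ times the minimum of $w_\ell$ over the fermionic edges of the path from $a$ to $b$.

Thus $\Gamma$ is a signed sum of at most $2^{n-1}$ minors of $\mathbf Y$. This matrix is positive semidefinite with unit diagonal, so Gram's inequality gives $|\Gamma|\le2^{n-1}$.

The two-level forest formula ([AR]; [GR, §2]) is the algebraic statement that the $n$-th term of (15) is the coefficient of $z^n$ in the formal logarithm of the polynomial

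$$Z_J(g;z)=\mathbb E\prod_{j\le J}\big(1+z(e^{-V_j}-1)\big).$$

The factor $2w_\ell$ in $I_{\mathcal B}$ is the derivative of the covariance $\omega_{ab}^2$.

### 6.2 The block estimate

**Lemma 7.** *If the scales in $\mathcal B$ are distinct, then*

$$|I_{\mathcal B}|\le\prod_{a\in\mathcal B}C\sqrt\rho\,M^{-j_a/32}.\tag{16}$$

*Proof.* For a single vertex, $I_{\mathcal B}=-\int_0^1\mathbb E[V_je^{-tV_j}]\,dt$, and (14) applies. So let $\mathcal B$ have $n\ge2$ vertices.

*Step 1: derivatives of $V_j$.* Introduce the weaker norm $|\xi|_*=\max_iM^{-i/4}|\Pi_i\xi|\le|\xi|$. Since $\nabla V_j=gQ_j\sigma+\nabla R_j$, the bounds (G2), (5) and (11) give

$$\big\|\,|\nabla V_j|_*\big\|_p\lesssim\rho\sqrt p\,M^{-j/8}.\tag{17}$$

For $d\ge2$ we claim that

$$|\nabla^dV_j(\xi_1,\dots,\xi_d)|\le d!\,(C\sqrt\rho)^dXM^{-j/8}\prod_i|\xi_i|_*.\tag{18}$$

By (8), $V_{\le j}-\operatorname{Tr}\log(1-K_j)$ is affine in $(\sigma,\tau)$. So $-\nabla^dV_{\le j}$ is the sum of the traces $\operatorname{Tr}[S_jK_j(\xi_1)\cdots S_jK_j(\xi_d)]$ over the $(d-1)!$ cyclic orders of the $\xi_i$. By (6), (7), (10) and the resolvent identity,

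$$\begin{aligned}\|S_j\|&\lesssim\kappa,&\|S_j-S_{j-1}\|&\lesssim\kappa XM^{-j/8},\\ \|K_j(\xi)\|_{\rm HS}&\lesssim|\lambda||\xi|_*,&\qquad\|K_j(\xi)-K_{j-1}(\xi)\|_{\rm HS}&\lesssim|\lambda|M^{-j/4}|\xi|_*.\end{aligned}$$

Change $j$ to $j-1$ in the $2d$ factors of each trace, one at a time. Each resulting trace has at least two Hilbert–Schmidt factors, so it is bounded by the product of the norms above. Since $\kappa|\lambda|\le\sqrt\rho$, this proves (18).

*Step 2: the product rule.* Every vertex of $\mathcal B$ is differentiated, so the terms $-1$ drop out. The integrand becomes $\prod_ae^{-V_{j_a}}$ times a sum over partitions of the half-edges at each vertex. There are at most $\prod_a(\deg a)!\le(2n)!$ choices.

Each choice splits the vertices into *pieces*, and so splits the tree into a forest without isolated vertices. A piece of degree $d$ coming from vertex $a$ carries a $d$-th derivative of $-V_{j_a}$. These tensors are contracted along the edges. We bound each component of the forest separately.

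A component consisting of a single edge $\ell=ab$ has the value

$$\nabla V_{j_a}(\sigma^a)\cdot\nabla V_{j_b}(\sigma^b)-w_\ell\,g^2q_{j_a}\cdot q_{j_b}.$$

Since $\omega_{ab}=w_\ell$, the bounds (11)–(13) show that its $L^p$ norm is $\lesssim\rho^2pM^{-(j_a+j_b)/16}$.

In any other component, every edge meets a piece of degree at least two. The $\tau$-derivatives then contribute nothing, because $\nabla_\tau V_j$ is constant. Root the component at a piece of degree at least two, and contract from the leaves towards the root.

A leaf passes the vector $-\nabla V_{j_a}$ to its parent. Any other non-root piece receives vectors $\xi_2,\dots,\xi_d$ and passes on the vector $\xi$ defined by

$$\zeta\cdot\xi=-\nabla^dV_{j_a}(\zeta,\xi_2,\dots,\xi_d)\quad\text{for all }\zeta.$$

Since $|\xi|_*\le|\xi|=\sup_{|\zeta|\le1}|\zeta\cdot\xi|$ and $|\zeta|_*\le|\zeta|$, the bound (18) controls $|\xi|_*$. By induction, the component is bounded by a product over its pieces. Each leaf contributes $|\nabla V_{j_a}|_*$, and each other piece contributes $d!(C\sqrt\rho)^dX(\sigma^a)M^{-j_a/8}$.

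*Step 3: the expectation.* The degrees of the pieces sum to $2n-2$, and each vertex has at least one piece. Apply Hölder's inequality with $p=4n$ to the at most $2n$ random factors, using (17) and $\|X\|_p\lesssim\sqrt p$. The value of each forest then has $L^2$ norm at most

$$(2n)!\,(Cn)^n\rho^{n-1}\prod_aM^{-j_a/16}.$$

Sum over the forests and use Lemma 4 for the exponential. Since $n-1\ge n/2$,

$$|I_{\mathcal B}|\le(Cn)^{5n}\rho^{n/2}\prod_aM^{-j_a/16}.$$

Distinct scales satisfy $\sum_aj_a\ge n^2/2$, and $(Cn)^{5n}M^{-n^2/64}$ is bounded in $n$. This gives (16). ∎

**Proof of (c).** There are $2^{n-1}n^{n-2}$ marked trees on $n$ vertices. Put absolute values inside all sums and integrals in (15), and let the scales run to infinity. By (16) and the bound on $\Gamma$, the result is at most

$$\sum_{n\ge1}\frac{4^{n-1}n^{n-2}}{n!}\Big(C\sqrt\rho\sum_{j\ge1}M^{-j/32}\Big)^n\le\sum_{n\ge1}(C'\sqrt\rho)^n.$$

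For small $\rho$ this is less than $1$, and the majorant is independent of $J$ and $g$.

In particular, the formal logarithm of $Z_J(g;z)$ converges absolutely for $|z|\le1$. At $z=1$ its exponential is $Z_J(g)$ and its modulus is less than $1$, so it equals $W_J(g)$. ∎
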